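# Fast construction of perfect tangles, and a tight bound on the corners of simple tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bereg, Holroyd, Nachmanson and Pupyrev gave an $O(n^5)$ algorithm that decides whether a permutation has a perfect tangle and constructs one. We reduce this task in $O(n\log^2 n)$ time to one $f$-factor problem of linear size. This gives deterministic time $O(n^{3/2})$ and, with a recent matching algorithm, randomized time $n^{1+o(1)}$. We also answer their question on the worst-case number of corners in a simple tangle: it is $\Theta(n\log n)$. The previous lower bound was linear. Ours holds for almost every permutation, even if $n^{2-\delta}$ unnecessary crossings are allowed.

## 1. Introduction

A *tangle* for $\pi\in S_n$ is a sequence of arrangements leading from $[\pi(1),\dots,\pi(n)]$ to the identity, in which each step performs disjoint swaps of neighbours. Each element traces a *path*.

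A *move* is a maximal run of consecutive steps in which a path goes right (an R-move) or goes left (an L-move). Each move has two *corners*, so there are twice as many corners as moves.

A tangle is *simple* if no two paths cross twice, or equivalently if it has the minimum number $\operatorname{inv}(\pi)$ of crossings. It is *perfect* if it is simple and each path has at most one R-move and at most one L-move. A permutation is *perfect* if it has a perfect tangle.

### Previous results

The following results are due to Bereg, Holroyd, Nachmanson and Pupyrev. To my knowledge they have not been improved.

* The main result of [1] characterizes perfect permutations, and recognizes and draws them in $O(n^5)$ time. The authors suggest that $O(n^3)$ or less should be possible.
* Every permutation has a simple tangle with at most $\lceil\log_2 n\rceil$ moves per path. Some permutations need $3n-O(\sqrt n)$ moves in every simple tangle [2, Propositions 4 and 5].
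* Without simplicity, five moves per path always suffice [2, Theorem 1].

Closing the gap between $\Omega(n)$ and $O(n\log n)$ for simple tangles is question (iii) of [1], and is called the "principal open problem" in [2].

### New results

An *$f$-factor* of a graph is a spanning subgraph in which each vertex $v$ has a prescribed degree $f(v)$.

**Theorem 1.** Deciding whether $\pi\in S_n$ is perfect, and if so listing the corners of a perfect tangle, reduces in deterministic $O(n\log^2 n)$ time to one $f$-factor problem on a simple graph with $O(n)$ vertices and edges. In particular, it can be done in deterministic $O(n^{3/2})$ time.

The last sentence uses Gabow's $f$-factor algorithm [5], which takes time $O\big(|E|\sqrt{\sum_v f(v)}\big)$. The recent preprint [6] solves the $f$-factor problem on simple graphs in time $(|V|+|E|)^{1+o(1)}$, with success probability at least $2/3$. With that algorithm, Theorem 1 gives randomized time $n^{1+o(1)}$. Nothing else here depends on [6].

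Call $\pi\in S_n$ *uniform* if $|\pi(I)\cap J|\le 10\ell^2/n$ whenever $I,J\subseteq\{1,\dots,n\}$ are intervals of the same size $\ell\ge n^{3/4}$.

**Theorem 2.** For each $\delta\in(0,1/2]$ there is $c>0$ such that the following holds for all large $n$. If $\pi\in S_n$ is uniform, then every tangle for $\pi$ with at most $\operatorname{inv}(\pi)+n^{2-\delta}$ crossings has at least $c\,n\log n$ corners.

Almost every permutation is uniform. Indeed, for fixed $I,J$ and $k=\lceil 10\ell^2/n\rceil$, a random $\pi$ has $|\pi(I)\cap J|\ge k$ with probability at most
$$\binom{\ell}{k}(\ell/n)^k\le (e/10)^{10\sqrt n},$$
and there are at most $n^3$ pairs $I,J$. An explicit uniform permutation for $n=k^2$ is matrix transposition, $\pi(ik+j+1)=jk+i+1$ for $0\le i,j<k$. It satisfies $|\pi(I)\cap J|\le(\ell/k+2)^2\le 9\ell^2/n$.

Together with the upper bound of [2], Theorem 2 settles the open problem.

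**Corollary 3.** The minimum number of corners in a simple tangle is $\Theta(n\log n)$, both in the worst case and for almost every $\pi\in S_n$. In the same sense, the best possible bound on the number of moves per path is $\Theta(\log n)$.

Theorem 2 fails if $O(n^2)$ extra crossings are allowed, since a tangle with five moves per path has $O(n^2)$ crossings.

Section 2 proves Theorem 1. Sections 3–6 prove Theorem 2 and are independent of Section 2.

## 2. Proof of Theorem 1

### The characterization from [1]

An element of $\pi$ is *right* if it precedes a smaller element, and *left* if it follows a larger one. It is a *switchback* if it is both. It is *right-straight* or *left-straight* if it is only the one.

A *marking* gives each switchback the mark RL or LR. Right-straights get R, left-straights get L, and the other elements get the empty mark. The marking of a perfect tangle records the order of the moves on each path.

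A *rec* is a subsequence $\gamma=(a,b,c,d)$ of $\pi$ with $\min(a,b)>\max(c,d)$. It is *irregular* if $a>b$ or $c>d$. It is *minimal* if $a,b$ are consecutive right-straights and $c,d$ are consecutive left-straights.

Let $\gamma_\ell$ be the set of elements located between $a$ and $b$ whose values lie between $c$ and $d$. Let $\gamma_r$ be the set of elements located between $c$ and $d$ whose values lie between $a$ and $b$. These are disjoint sets of switchbacks.

We use two facts from [1], with the numbering of its arXiv version.

**Fact A** [1, Theorem 3, Lemmas 5 and 6]. A permutation is perfect if and only if it has a *balanced* marking, meaning one that satisfies the following conditions.

* **(B1)** For each irregular rec $\gamma$, no element of $\gamma_\ell$ is marked RL and no element of $\gamma_r$ is marked LR.
* **(B2)** For each minimal rec $\gamma$, the number of marks RL in $\gamma_\ell$ equals the number of marks LR in $\gamma_r$.

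**Fact B** [1, Theorem 4, Lemma 13, proof of Lemma 9]. Fix a balanced marking. Call $a<b$ *misaligned* if $a$ immediately precedes $b$, the mark of $a$ starts with R, and the mark of $b$ starts with L. In that case $b=a+1$, the two marks are RL and LR, and exchanging them preserves balance. A balanced marking with no misaligned pair is the marking of a perfect tangle.

### Computing the forced marks

For a switchback $e$, let $A$ be the largest element before $e$, and let $u$ be the last element smaller than $e$. Let $B(e)$ be the set of elements located strictly between $e$ and $u$ whose values lie strictly between $e$ and $A$.

**Lemma 4.** We have $e\in\gamma_\ell$ for some irregular rec $\gamma$ if and only if $\pi$ has a subsequence $e,g,h$ with $e<h<g$ such that $g\in B(e)$ or $h\in B(e)$.

*Proof.* Given such a rec $(a,b,c,d)$, take $g=b$ and $h=\max(c,d)$. We have $a\le A$, and $\min(c,d)$ is located no later than $u$. So $g\in B(e)$ if $a>b$, and $h\in B(e)$ if $c>d$.

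Conversely, in either case $g$ precedes $u$ and $h<A$. Hence $A,g$, followed by $h$ and $u$ in their order of appearance, form a rec $\gamma$ with $e\in\gamma_\ell$. If $g\in B(e)$ then $A>g$. If $h\in B(e)$ then $h$ precedes the smaller element $u$. So $\gamma$ is irregular. ∎

Give each element two weights, using $0$ when a weight is undefined:

* the largest smaller value after it;
* the position of the last larger element before it.

All weights can be computed in $O(n\log n)$ time. Lemma 4 asks whether the maximum first weight in $B(e)$ exceeds $e$, or the maximum second weight in $B(e)$ exceeds the position of $e$. The set $B(e)$ is a rectangle in the plot of $\pi$, so a range tree answers each question in $O(\log^2 n)$ time.

Reversing positions and complementing values gives the same test for $\gamma_r$. We thus find all marks forced by (B1) in $O(n\log^2 n)$ time. We reject if they conflict.

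### The $f$-factor instance

Put $x_e=1$ if $e$ is marked RL, and $x_e=0$ if it is marked LR. Condition (B2) becomes
$$\sum_{e\in\gamma_\ell\cup\gamma_r}x_e=|\gamma_r|\qquad\text{for each minimal rec }\gamma .$$

A switchback lies in $\gamma_\ell$ for at most one minimal rec. The only candidate consists of its two neighbouring right-straights by position and its two neighbouring left-straights by value. The symmetric statement holds for $\gamma_r$. So each variable occurs in at most two equations, and the nontrivial equations can be listed in $O(n\log n)$ time.

Substitute the forced values, and call the resulting right-hand sides $f(\gamma)$. Reject if some $f(\gamma)$ is negative or exceeds the number of remaining variables in its equation. Variables in no equation are set arbitrarily.

Create two vertices $\gamma,\gamma'$ for each equation, both with prescribed degree $f(\gamma)$.

* A variable in two equations $\gamma,\eta$ gives the edges $\gamma\eta$ and $\gamma'\eta'$.
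* A variable in one equation $\gamma$ gives the edge $\gamma\gamma'$.

A solution of the equations gives an $f$-factor. Conversely, an $f$-factor gives a solution by reading the edges at the unprimed vertices.

To make the graph simple, subdivide each edge twice and prescribe degree $1$ at the new vertices. The two outer edges are then both used or both unused. The graph has size $O(n)$.

### Constructing the tangle

Suppose we have found a balanced marking. In each maximal run of switchbacks $a,a+1,a+2,\dots$ at consecutive positions, reorder the marks so that those equal to LR come first. This amounts to exchanging the marks of misaligned pairs until none is left. By Fact B, the result is the marking of a perfect tangle $T$. We compute the corners of $T$.

Let $a>b$ with $a$ before $b$. The R-move of $a$ crosses the L-move of $b$ at some positions $p(a,b)$ and $p(a,b)+1$. A third element $c$ is to the left of this crossing exactly in the following cases.

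| Location of $c$ in $\pi$ | Condition |
|---|---|
| before $a$ | $c<a$, or $c>a$ and $a$ is marked RL |
| between $a$ and $b$ | $c<b$, or $b<c<a$ and $c$ is marked LR |
| after $b$ | $c<b$ and $b$ is marked RL |

Indeed, if $c$ fails to cross one of $a,b$, it stays on its initial side of that path. Otherwise the three elements form a decreasing subsequence, and the mark of the middle one fixes the order of their crossings. So $p(a,b)$ is found by $O(1)$ range-counting queries.

Write $(p,t)$ for a swap of positions $p,p+1$ in step $t$. On the R-move of $a$, the quantity $t-p$ is a constant $U_a$. On the L-move of $b$, the quantity $t+p$ is a constant $V_b$. Each inversion $(a,b)$ gives
$$V_b-U_a=2p(a,b).$$

Split $\pi$ into blocks after each $k$ with $\pi(\{1,\dots,k\})=\{1,\dots,k\}$. Different blocks can be shifted independently in time. Let $\mu(a)$ be the smallest element after $a$. Within a block, use the following $O(n)$ inversions:

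* $(a,\mu(a))$ for each right element $a$;
* $(a,b)$ for each left element $b$, where $a$ is the largest element before $b$;
* $(a,\mu(a'))$ for consecutive right-straights $a,a'$.

The last pair is an inversion, since otherwise the block would split just before $a'$.

These equations join each R-move to an L-move, each L-move to the move of a right-straight, and consecutive right-straights to each other. So they determine all $U_a,V_b$ in the block, up to a common shift.

The positions where each move starts and ends follow from the initial position of its element, the mark, and the numbers of smaller later and larger earlier elements. We therefore obtain all corners in $O(n\log^2 n)$ time. This proves Theorem 1. ∎

## 3. Tiles and rank

The proof of Theorem 2 views the tangle at a suitable resolution $L\le n^{1-\Omega(1)}$. We show that, at this resolution, the paths can be described with $O(1)$ bits per move on average. Uniformity forces a typical path to need $\Omega(\log n)$ bits.

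From now on $n$ is large, logarithms are binary, and implied constants depend only on $\delta$. Fix a tangle as in Theorem 2.

### Normalization

If both swaps $(p,t)$ and $(p,t+1)$ occur, delete them. This only shortens or removes moves. Repeat until no such pair remains.

Next, delay by one step every swap with $p+t$ odd. Consider two swaps that share a position. Either they were at least two steps apart, or they had the form $(p,t),(p\pm1,t+1)$ and hence the same parity. So their order is preserved, and consecutive swaps of a move stay consecutive.

Neither operation increases the number of moves or crossings. We may thus assume that $p+t$ is even for every swap. Let $m$ be the number of moves.

Call a crossing *repeated* if its two paths cross more than once. A pair that crosses $k\ge2$ times contributes at least $k-1$ crossings beyond $\operatorname{inv}(\pi)$. So there are at most $2n^{2-\delta}$ repeated crossings.

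### Tiles

We redraw the tangle as a pipe dream [3], a connection noted in [2]. Extend time to $\mathbb Z$, and add stationary paths at all other integer positions. The *tile* $(x,y)\in\mathbb Z^2$ represents positions $p,p+1$ during step $t$, where
$$p=x-y,\qquad t=x+y .$$

Let $x$ increase eastwards and $y$ southwards. The paths arriving at positions $p$ and $p+1$ enter the tile from the west and north, respectively. The paths departing at positions $p$ and $p+1$ leave to the south and east, respectively.

A tile is a *cross* if it holds a swap, in which case both paths go straight. Otherwise it is an *elbow*, and both paths turn. Each path visits one tile at each time and travels only east and south. Each side of a tile is used by exactly one path. The words "left" and "right" still refer to positions in the tangle.

The moves are exactly the maximal horizontal runs and the maximal vertical runs of crosses. A *rest* is a maximal run of elbows along a path. Along a rest, east and south steps alternate. Moves and rests are called *pieces*, and the *length* of a piece is its number of tiles. There are at most $2m$ finite pieces.

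Order tiles coordinatewise. A *stretch* is the part of a path from a tile $a$, its *source*, to a tile $b$, its *target*. Its *box* is the rectangle $[a,b]$, and its *sides* are the two coordinates of $b-a$. Its *defect* is the number of its tiles that are elbows or repeated crosses.

### Rank

The *rank* $\rho(B)$ of a rectangle $B$ is the number of paths that enter it from the north and leave it to the east. If $B$ has $h$ rows, then
$$\rho(B)=h-\#\{\text{west-to-east paths}\}=\#\{\text{west-to-south paths}\}.\tag{1}$$
So rank is invariant under exchanging $x$ and $y$, and under a half-turn that reverses the paths.

**Lemma 5.**

1. If $B'\subseteq B$, then $\rho(B')\le\rho(B)$.
2. The box of a stretch of $2k+1$ elbows has rank at least $k$.
3. The box of any stretch has rank at most the defect of the stretch.

*Proof.* (1) By symmetry it suffices to add one column on the east of $B'$. The $\rho(B')$ north-to-east paths enter this column, and one more path enters it from the north. Only one path leaves the column to the south, so at least $\rho(B')$ of these leave to the east.

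For (2) and (3), let $w$ be the path of the stretch, and let the box have $h$ rows. At each time, the tiles of the box form a diagonal segment containing the tile of $w$. A tile on the north or east side is the rightmost tile of its segment. A tile on the west or south side is the leftmost. Hence any other path is

* to the right of $w$ when it enters from the north or leaves to the east;
* to the left of $w$ when it enters from the west or leaves to the south.

(2) Here $h=k+1$ and nothing crosses the stretch. So no path other than $w$ goes from west to east. Apply (1) of the rank identity above: $\rho\ge h-1$.

(3) If $h=1$, the rank is at most $1$, and it is $0$ when there is no elbow. Let $h\ge2$. In each row where the stretch has no elbow or repeated cross, $w$ passes vertically through a non-repeated cross. The other path there is left of $w$ at all earlier times, and right of $w$ at all later times. So it traverses the box from west to east. Different rows give different paths, and the rank identity gives the bound. ∎

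## 4. Cutting the paths into links

Put $\lambda=\lceil\log n\rceil$ and $M=m+n$. We may assume $m\le n\lambda/2$. Call one of the $n$ original paths *good* if it has at most $\lambda$ moves. At least $n/2$ paths are good.

Let $Q$ be the power of two in $[\lambda^2,2\lambda^2)$. We shall choose a power of two $s\in[n^{1-\delta/2},n^{1-\delta/4}]$, and we put
$$L=Qs,\qquad S=Q^2s .$$
A piece is *long* if its length exceeds $2s$, and *short* otherwise. A long piece is *medium* if its length is at most $20S$. The first and last rests of each path are infinite, hence long.

On a good path, consider the stretch from the last tile of a long rest to the first tile of the next long rest. Call it a *flight* if it contains a long move. Sources and targets of flights are called *junctions*.

Fix a time $t_0$ before all swaps and a time $t_1$ after all swaps. Between these times, the junctions of a good path cut it into *links*. These are its flights and the remaining stretches, called *pauses*. A pause contains no long move. There are $O(M)$ links in total.

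A flight is

* *light* if its defect is less than $s$;
* *regular* if none of its moves, and neither of its two adjoining long rests, is medium;
* *wide* if both its sides exceed $20L$.

**Lemma 6.** We can choose $s$ so that $O(M/\lambda)$ flights are not light and $O(M\log\lambda/\lambda)$ flights are not regular.

*Proof.* There are $\Omega(\lambda)$ candidates for $s$. Each finite piece is medium for $O(\log\lambda)$ of them.

Let $A_s$ be the total length of the short rests. A rest of length $r$ contributes at most $\sum_{s\ge r/2}r/s\le4$ to $\sum_sA_s/s$, where $s$ ranges over powers of two.

By Markov's inequality, some $s$ has both $O(M\log\lambda/\lambda)$ medium pieces and $A_s/s=O(M/\lambda)$.

Each medium piece makes at most two flights irregular. The defect of a flight comes from its two ends, its short rests, and its repeated crosses. Each repeated cross lies on two paths. So the number of flights that are not light is at most
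$$\frac{A_s+4n^{2-\delta}}{s-2}=O\big(M/\lambda+n^{1-\delta/2}\big)=O(M/\lambda).\qquad∎$$

Fix this $s$. For a power of two $\ell$, an *$\ell$-cell* is the set of tiles with given values of $\lfloor p/\ell\rfloor$ and $\lfloor t/\ell\rfloor$. These values are its *index* and its *level*. Each cell lies in a single cell of any larger size. Two tiles of an $\ell$-cell differ by less than $\ell$ in each of $x$ and $y$.

**Lemma 7.** All junctions lie in $O(M/s)$ $L$-cells. The junctions of regular flights lie in $O(M/L)$ $L$-cells, and in $O(M/S)$ $S$-cells.

*Proof.* For the three claims, take $(k,\ell)=(s,L)$, $(L,L)$ and $(S,S)$ respectively. Let $z$ be a junction of the relevant kind.

Its adjoining long rest has at least $2k$ tiles. The nearest long move of its flight has at least $k$ tiles. That move is separated from $z$ only by short pieces, of total length at most $4s\lambda\le L$. By symmetry assume that it is horizontal.

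Thus, within distance $O(\ell)$ of $z$, there is a set $Y$ of $k$ rows each containing an elbow, and a set $X$ of $k$ columns each containing a cross.

If every row of $X\times Y$ contains a cross, then a horizontal move ends near $z$ in each row of $Y$. Otherwise some row of $X\times Y$ consists of elbows, and a vertical move ends near $z$ in each column of $X$. Either way, at least $k$ ends of moves lie within distance $O(\ell)$ of $z$.

There are $2m$ ends of moves, and each is within distance $O(\ell)$ of $O(1)$ $\ell$-cells. So the relevant junctions occupy $O(m/k)$ $\ell$-cells. ∎

## 5. Wide flights have few types

The *$(\ell_1,\ell_2)$-type* of a flight is the pair consisting of the $\ell_1$-cell of its source and the $\ell_2$-cell of its target. This section proves the following.

**Proposition 8.** After discarding $O(M/\lambda)$ wide flights,

* the remaining irregular wide flights have $O(\lambda^{10}M/L)$ distinct $(L,L)$-types;
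* the remaining regular wide flights have $O(M/L)$ distinct $(L,L)$-types.

Write $\sigma=(s,s)$. A family of light flights is a *pencil* with centre $z$ if

* $a+\sigma\le z\le b-\sigma$ for each flight in it, where $a$ is the source and $b$ the target; and
* at time $t(z)$, either all its flights have $p\le p(z)$ (a *left* pencil), or all have $p\ge p(z)$ (a *right* pencil).

Different flights of a pencil lie on different paths. Exchanging $x$ and $y$ turns right pencils into left pencils.

For any source $a'$ and any target $b'$, Lemma 5(2) shows that the squares $[a'-\sigma,a']$ and $[b',b'+\sigma]$ have rank at least $s$. By Lemma 5(1) and (3), neither square fits in the box of a light flight. So two sources of a pencil cannot satisfy $a'\ge a+\sigma$, and two targets cannot satisfy $b'\le b-\sigma$.

Hence, if $(u,v)$ is the difference of two sources of a pencil, or of two targets, then
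$$\min(u,v)<s\quad\text{and}\quad\max(u,v)>-s.\tag{2}$$

**Lemma 9.** Let a flight from $a$ to $b$ belong to a left pencil. At most $3s$ flights of the pencil have a source $a'$ and target $b'$ with $p(a')>p(a)$ and $p(b')>p(b)$.

*Proof.* For such a flight, (2) gives
$$x(a')>x(a)-s,\quad y(a')<y(a)+s,\quad x(b')>x(b)-s,\quad y(b')<y(b)+s .$$
Consider the rectangle
$$B=[x(a),\,x(b)-s]\times[y(a)+s,\,y(b)].$$
It contains the centre $z$. It lies in $[a,b]$, so $\rho(B)<s$.

The flight from $a'$ to $b'$ visits a tile $z'$ with $x(z')\le x(z)$ and $y(z')\ge y(z)$. By the time it reaches $z'$, it has stepped south into row $y(a)+s$, in a column $\xi$ with
$$x(a)-s<\xi\le x(z).$$
After reaching $z'$, it steps east out of column $x(b)-s$, in a row $\eta$ with
$$y(z)\le\eta<y(b)+s.$$

Each side of a tile carries one path. So at most $s$ of these flights have $\xi<x(a)$, and at most $s$ have $\eta>y(b)$. All the others enter $B$ from the north and leave it to the east, so there are fewer than $s$ of them. ∎

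The next lemma is a weighted form of the standard diagonal count for matrices that avoid an identity pattern (see [4]).

**Lemma 10.** Let $G$ be a pencil, let $\ell_1,\ell_2\ge s$ be powers of two, and let $d\ge1$ be an integer. Let $N_G$ be the number of $\ell_1$-cells containing its sources plus the number of $\ell_2$-cells containing its targets. After discarding $O(sN_G/d)$ flights, $G$ has $O(d^2N_G)$ distinct $(\ell_1,\ell_2)$-types.

*Proof.* By (2), two sources whose cells have the same index are within distance $O(\ell_1)$. So each index accounts for $O(1)$ source cells. The same holds for targets.

List the source indices that occur in increasing order, and divide them into $\alpha$ consecutive groups of size $d$, the last possibly smaller. Divide the target indices into $\beta$ groups in the same way. Each flight now belongs to an entry $(i,j)$ of an $\alpha\times\beta$ array, and each entry has $O(d^2)$ types.

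On each diagonal $i-j=\text{const}$, keep only one occupied entry. For a left pencil keep the one with smallest $i$, and for a right pencil the one with largest $i$. By Lemma 9, this discards at most $3s$ flights per diagonal.

Only diagonals with at least two entries lose anything. There are at most $(\alpha-1)+(\beta-1)\le N_G/d$ of those. At most $\alpha+\beta-1\le N_G$ occupied entries remain. ∎

**Lemma 11.** Let $\ell\ge s$ be a power of two and $d\ge1$ an integer. Let $F$ be a family of light flights whose sides all exceed $20\ell$ and whose junctions lie in $N$ $\ell$-cells. After discarding $O(sN\lambda^2/d)$ flights, $F$ has $O(d^2N\lambda^2)$ distinct $(\ell,\ell)$-types.

*Proof.* A light flight has fewer than $n+s\le2n$ tiles. For a flight from $a$ to $b$ with sides $w,h$, choose powers of two $\alpha\in(w/8,w/4]$ and $\beta\in(h/8,h/4]$. Both exceed $\ell$. Choose $z\in\alpha\mathbb Z\times\beta\mathbb Z$ with
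$$a+(\alpha,\beta)\le z\le b-(\alpha,\beta).$$

Group the flights by $\alpha$, $\beta$, $z$, and the side on which they pass $z$. Each group is a pencil.

There are $O(\lambda^2)$ pairs $(\alpha,\beta)$. The centre of a pencil is within $8\alpha$ horizontally and $8\beta$ vertically of each of its junctions. So, for fixed $(\alpha,\beta)$, each $\ell$-cell contains junctions of $O(1)$ pencils. Hence $\sum_GN_G=O(N\lambda^2)$, and Lemma 10 finishes the proof. ∎

*Proof of Proposition 8.* First discard the $O(M/\lambda)$ flights that are not light.

For the irregular wide flights, apply Lemma 11 with $\ell=L$, $N=O(M/s)$ and $d=\lambda^3$. This discards $O(M/\lambda)$ flights and leaves $O(\lambda^8M/s)=O(\lambda^{10}M/L)$ types.

Now consider a light, regular, wide flight. If it had no long horizontal move, its horizontal side would be at most $s+2s\lambda<20L$. So it has a long horizontal move, and likewise a long vertical move. Neither is medium, so both its sides exceed $20S$. We refine the types of these flights in three steps, using the cell counts of Lemma 7.

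*Step 1: $(S,S)$-types.* Apply Lemma 11 with $\ell=S$, $N=O(M/S)$ and $d=1$. This discards $O(M\lambda^2/Q^2)$ flights and leaves $O(M\lambda^2/S)=O(M/L)$ distinct $(S,S)$-types.

*Step 2: $(S,L)$-types.* Group the remaining flights by the $S$-cell of their target. Each group splits into at most two pencils with centre $b_0-(3S,3S)$, where $b_0$ is a fixed tile of that cell.

Apply Lemma 10 with $(\ell_1,\ell_2)=(S,L)$ and $d=1$. The sum $\sum_GN_G$ counts each $(S,S)$-type and each target $L$-cell at most twice, so it is $O(M/L)$. We discard $O(M/Q)$ flights and are left with $O(M/L)$ distinct $(S,L)$-types.

*Step 3: $(L,L)$-types.* Regroup the remaining flights by the $S$-cell of their source. Each group splits into at most two pencils with centre $a_0+(3S,3S)$, where $a_0$ is a fixed tile of that cell.

Apply Lemma 10 with $(\ell_1,\ell_2)=(L,L)$ and $d=1$. Now $\sum_GN_G$ counts each source $L$-cell and each $(S,L)$-type at most twice, so it is again $O(M/L)$. We discard $O(M/Q)$ flights and are left with $O(M/L)$ distinct $(L,L)$-types.

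Since $Q\ge\lambda^2$, the total number of discarded flights is $O(M/\lambda)$. ∎

## 6. Proof of Theorem 2

In this section "cell" means $L$-cell. For a link $e$, let $C_e$ and $C'_e$ be the cells of its source and target.

A *kernel* is a nonnegative function $P$ on pairs of cells with $\sum_{C'}P(C,C')\le1$ for every $C$. Call a family $F$ of links *cheap* if some kernel satisfies
$$\sum_{e\in F}\log\frac1{P(C_e,C'_e)}=O(M).$$
There are $O(M)$ links. So a union of a bounded number of cheap families is cheap, by averaging their kernels.

Call a link *narrow* if one of $x,y,p$ varies by at most $20L$ along it. Flights that are not wide are narrow. Pauses are also narrow, since $p$ varies by at most $2s\lambda+1$ along a pause.

The function $u\log(1+v/u)$ increases in both variables. Hence
$$|F|\log\big(1+LD/|F|\big)=O(M)\tag{3}$$
for a nonempty family $F$ of links in either of these cases:

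* **(I)** $D=O(M/L)$;
* **(II)** $|F|=O(M\log\lambda/\lambda)$ and $D=O(\lambda^{10}M/L)$.

**Lemma 12.** Each of the following families $F$ is cheap:

1. a family of $O(M/\lambda)$ flights;
2. a family of wide flights with $D$ distinct $(L,L)$-types, where (I) or (II) holds;
3. a family of narrow links whose targets lie in $D$ cells, where (I) or (II) holds.

*Proof.* (1) Let $P(C,\cdot)$ be uniform on the $O(M)$ cells containing junctions. Each flight contributes $O(\log M)=O(\lambda)$.

(2) A cell is met by at most $\kappa L$ paths, for an absolute constant $\kappa$. A wide flight lasts more than $L$ steps, so each path has at most one that starts in a given cell.

Let $\nu(C,C')$ be the number of flights in $F$ of type $(C,C')$. Then $P=\nu/(\kappa L)$ is a kernel. By concavity of the logarithm,
$$\sum_{e\in F}\log\frac{\kappa L}{\nu(C_e,C'_e)}\le|F|\log\frac{\kappa LD}{|F|}.$$
This is $O(M)$ by estimate (3).

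(3) Splitting $F$ into three families, we may assume that the same function $\varphi\in\{x,y,p\}$ varies by at most $20L$ on each link.

For each cell $C$, list those of the $D$ target cells that

* have level at least that of $C$; and
* contain a tile whose $\varphi$-value is within $20L$ of the $\varphi$-value of a tile of $C$.

The coordinates of a tile are fixed linear functions of $\varphi$ and $t$. So the list has $O(1)$ cells at each level. Sort it by level, and set $P(C,C')=1/(2r^2)$ if $C'$ is its $r$th cell. This defines a kernel. The cell $C'_e$ occurs in the list of $C_e$, at some place $r_e$.

All but $O(1)$ of the cells before $C'_e$ in that list have level strictly between the levels of $C_e$ and $C'_e$. Let $K$ be such a cell, and let $\tau$ be its first time. Then $\tau$ lies strictly inside the time interval of $e$, and at time $\tau$ the link $e$ is within distance $O(L)$ of $K$.

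For a fixed $K$, only $O(L)$ paths are that close at time $\tau$. Each has at most one link with $\tau$ strictly inside its time interval. Therefore
$$\sum_{e\in F}r_e=O(|F|+LD).$$
By concavity and estimate (3), $\sum_e\log(2r_e^2)=O(M)$. ∎

### All links together are cheap

The links fall into five families.

* The wide flights discarded in Proposition 8 are cheap by Lemma 12(1).
* The remaining regular wide flights are cheap by Lemma 12(2), case (I).
* The remaining irregular wide flights are cheap by Lemma 12(2), case (II).
* The narrow links that end at time $t_1$, or at a junction of a regular flight, have their targets in $O(M/L)$ cells by Lemma 7. They are cheap by Lemma 12(3), case (I).
* The other narrow links end at junctions of irregular flights. By Lemma 6 there are $O(M\log\lambda/\lambda)$ of them. By Lemma 7 their targets lie in $O(M/s)=O(\lambda^2M/L)$ cells. They are cheap by Lemma 12(3), case (II).

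So the family of all links is cheap. Fix a kernel $P$ that witnesses this.

### Counting paths

We finish with a Kraft-inequality argument. Give each sequence of cells $C_0,\dots,C_k$ with $k\ge1$ the weight
$$2^{-k}\prod_{i=1}^kP(C_{i-1},C_i).$$
For fixed $C_0$, these weights sum to at most $1$.

Let $W$ be the set of good paths. The endpoints of the links of a path $w\in W$ determine such a sequence. Let $\omega(w)$ be its weight. By the choice of $P$, and because there are $O(M)$ links,
$$\sum_{w\in W}\log\frac1{\omega(w)}=O(M).\tag{4}$$

Paths with the same sequence start in a common interval of $L+1$ positions and end in another such interval. Since $L\ge n^{3/4}$ and $\pi$ is uniform, there are $O(L^2/n)$ of them. There are $O(n/L)$ possible first cells. Hence
$$\sum_{w\in W}\omega(w)=O(L).$$

Recall that $|W|\ge n/2$ and $L\le2\lambda^2n^{1-\delta/4}$. The inequality of arithmetic and geometric means gives
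$$\sum_{w\in W}\log\frac1{\omega(w)}\ \ge\ |W|\log\frac{|W|}{\sum_{w}\omega(w)}\ \ge\ \Big(\frac\delta8-o(1)\Big)\,n\log n .$$

Comparing with (4), we get $m+n=\Omega(n\log n)$, and so $m=\Omega(n\log n)$. The original tangle has at least $2m$ corners. This proves Theorem 2. ∎
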